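\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\add}{\mathsf{add}\hspace{.01in}}
\newcommand{\per}{\mathsf{per}\hspace{.01in}}
\newcommand{\thick}{\mathsf{thick}\hspace{.01in}}
\newcommand{\Ga}{\Gamma}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ten}{\otimes}
\newcommand{\Lten}{\otimes^{\mathbf{L}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\HHom}{\mathcal{H}\mathrm{om}}
\newcommand{\Cone}{\operatorname{Cone}}
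\newcommand{\silt}{\operatorname{silt}}

\begin{document}
\title[Derived preprojective algebras and braid groups]{Derived preprojective algebras and braid groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mizuno and Yang, which relates spherical twists, silting mutation and braid groups for the derived preprojective algebra of an acyclic quiver, and which parametrises the silting objects by the braid group in the Dynkin case. The proof works with the basis of paths and with top cohomology. It uses neither the Calabi--Yau property, nor silting-discreteness, nor Garside theory.
\end{abstract}
\maketitle

\section{Introduction}

Much of the tilting theory of a preprojective algebra is governed by the ideals attached to the vertices of its quiver and by their products \cite{BIRS}. For a non-Dynkin quiver these ideals give derived autoequivalences, which are spherical twists in the sense of Seidel--Thomas \cite{ST}. To include Dynkin quivers one has to replace the preprojective algebra by its derived version \cite{K2}. Mizuno and Yang \cite{MY} did so, and found that in the Dynkin case the resulting dg ideals account for all silting objects, one for each element of the braid group.

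The purpose of this paper is to prove their theorem by elementary means. Let $Q$ be a finite acyclic quiver, $\Ga$ its derived preprojective algebra (Section~\ref{ss:dpa}) and $B_Q$ its braid group, with generators $a_i$ (Section~\ref{ss:products}). Each vertex $i$ has an idempotent $e_i$ and a loop $t_i$ of degree $-1$. Consider the dg bimodules
\[
I_i=I_i^+=\Ga(1-e_i)\Ga+\Ga t_i\Ga,\qquad I_i^-=\HHom_\Ga(I_i,\Ga),\qquad S_i=\Ga/I_i,
\]
where $\HHom_\Ga$ is the Hom-complex of right dg modules. Write $\tw^-_{S_i}$ for the dual twist functor along $S_i$, and $\mu_i^+$, $\mu_i^-$ for left and right mutation.

\begin{theorem}[{\cite[Theorem 1.1]{MY}}]\label{thm:main}
\mbox{}
\begin{itemize}
\item[(1)] For each vertex $i$, the triangle functors $-\Lten_\Ga I_i$ and $\tw^-_{S_i}$ are isomorphic. They are autoequivalences of $\D(\Ga)$ and restrict to autoequivalences of $\per(\Ga)$.
\item[(2)] For all vertices $i_1,\ldots,i_k$ and signs $\epsilon_1,\ldots,\epsilon_k$ we have, in $\per(\Ga)$,
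\[
I_{i_1}^{\epsilon_1}\ten_\Ga\cdots\ten_\Ga I_{i_k}^{\epsilon_k}\cong\mu_{i_1}^{\epsilon_1}\circ\cdots\circ\mu_{i_k}^{\epsilon_k}(\Ga).
\]
\item[(3)] Sending $a=a_{i_1}^{\epsilon_1}\cdots a_{i_k}^{\epsilon_k}$ to $I_a:=I_{i_1}^{\epsilon_1}\ten_\Ga\cdots\ten_\Ga I_{i_k}^{\epsilon_k}$ gives a well-defined map from $B_Q$ to the set of equivalence classes of silting objects of $\per(\Ga)$. For Dynkin $Q$ this map is a bijection.
\item[(4)] The functors $\tw^-_{S_i}$ define an action of $B_Q$ on $\D(\Ga)$, which is faithful for Dynkin $Q$.
\end{itemize}
\end{theorem}

The proof in \cite{MY} rests on three theories. The invertibility of $I_i$ is deduced from Keller's theorem that $\Ga$ is $2$-Calabi--Yau \cite{K2} and from the theory of spherical functors \cite{AL}. Surjectivity in (3) is deduced from the silting-discreteness of $\per(\Ga)$ \cite{AMY} and from Aihara's connectedness theorem \cite{A}. Injectivity uses silting-discreteness again, together with the Garside structure of $B_Q$. We use none of these. Invertibility and the braid relations are read off from the basis of paths. The Dynkin statements come from the following test for a positive braid $b$ (Proposition~\ref{prop:key}):
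\begin{equation}\label{eq:test}
\Hom_{\D(\Ga)}(I_b,S_j)=0\quad\Longrightarrow\quad ba_j^{-1}\text{ is a positive braid}.
\end{equation}
It implies that $I_a\ge I_b$ in the silting order exactly when $ba^{-1}$ is positive. This gives injectivity. It also bounds the length of the braids $a$ with $I_a\geq M$, for a given silting object $M$, and a longest such braid represents $M$. Beyond generalities on dg modules, we quote only three facts: Keller's criterion for a derived equivalence, the partial order on silting objects, and the finite-dimensionality of the ordinary preprojective algebra of a Dynkin quiver.

Several of the ideas have earlier sources. Faithfulness of actions by $2$-spherical twists is due to Seidel--Thomas \cite{ST} in type $\mathbb{A}$ and to Brav--Thomas \cite{BT} in all Dynkin types. The latter proof was simplified by Nordskova--Volkov, and the induction which proves \eqref{eq:test} has the same three steps as theirs \cite[Section 4]{NV}. In \cite{BT,NV} a divisor of a braid is detected by a non-zero morphism of maximal degree, so one must follow how that degree changes under twists. The test \eqref{eq:test} is a vanishing condition in the fixed degree $0$. This removes the bookkeeping, and lets the same test handle both the passage from the monoid to the group and surjectivity. A characterisation of positive braids analogous to Theorem~\ref{main2}(1) was obtained for zigzag algebras by Licata--Queffelec \cite{LQ}, and Hara--Wemyss \cite{HW} use extremal braids to classify t-structures. From \cite{MY} we keep the description of $I_i$ as a mapping cone, its comparison with the twist, the transport of mutations along equivalences, and the auxiliary ideal in Lemma~\ref{lem:rank-two}, whose idea goes back to \cite{BIRS}. All of these steps are proved below.

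Section~\ref{s:prelim} fixes definitions and states the results that we quote. The four parts of Theorem~\ref{thm:main} are proved in Section~\ref{s:main}: see Theorem~\ref{main1}, Propositions~\ref{prop:mutation} and~\ref{prop:action}, Theorem~\ref{main2} and Corollary~\ref{cor:faithful}.

\subsection*{Notation and convention}
We work over an arbitrary field $K$, with duality $D=\HHom_K(-,K)$. Modules are right modules unless stated otherwise, and an unadorned $\Hom$ is taken in the triangulated category under discussion. For an object $M$, the category $\add(M)$ consists of the direct summands of finite direct sums of copies of $M$, and $\thick(M)$ is the thick subcategory generated by $M$. As in \cite{MY}, a group acts on a triangulated category through isomorphism classes of triangle autoequivalences.

\section{Preliminaries}\label{s:prelim}

This section contains all the background that the proof requires.

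\subsection{Silting objects}\label{ss:silting}
Let $\T$ be a triangulated category. Write $M\ge N$ if $\Hom(M,N[p])=0$ for all $p>0$. An object $M$ is \emph{silting} if $M\ge M$ and $\thick(M)=\T$. Silting objects $M,N$ are \emph{equivalent} if $\add(M)=\add(N)$. The relation $\ge$ is a partial order on the set $\silt\T$ of equivalence classes \cite[Theorem 2.11]{AI}.

Let $M=\bigoplus_jM_j$ be a silting object with labelled summands, put $Y=\bigoplus_{j\ne i}M_j$, and consider a triangle
\[
X\xrightarrow{f}Y'\xrightarrow{g}Z\to X[1],\qquad Y'\in\add(Y).
\]
If $X=M_i$ and $f$ is a left $\add(Y)$-approximation, then $\mu_i^+(M)=Z\oplus Y$ is a \emph{left mutation} of $M$. If $Z=M_i$ and $g$ is a right $\add(Y)$-approximation, then $\mu_i^-(M)=X\oplus Y$ is a \emph{right mutation}. The new summand receives the label $i$. Note that $f$ is an approximation when $\Hom(Z,Y[1])=0$, and that $g$ is one when $\Hom(Y,X[1])=0$. Different approximations give equivalent mutations. As in \cite{MY}, the isomorphism in Theorem~\ref{thm:main}(2) refers to a suitable choice of approximations; in the Dynkin case these will be the minimal ones.

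\subsection{Derived categories of dg algebras}
Let $A$ be a dg algebra, $\D(A)$ its derived category and $\per(A)=\thick(A)$. Let $\D^{\le m}$ consist of the objects $M$ of $\D(A)$ with $H^p(M)=0$ for all $p>m$. Thus $A\ge M$ means that $M\in\D^{\le0}$.

\begin{lemma}[{\cite[Lemma 6.1]{K1}}]\label{lem:keller}
Let $X$ be a dg $A$-$A$-bimodule such that $\thick(X_A)=\per(A)$ and the left action $A\to\RHom_A(X,X)$ is a quasi-isomorphism. Then $-\Lten_AX$ is an autoequivalence of $\D(A)$, and hence restricts to one of $\per(A)$.
\end{lemma}

The next lemma lists standard facts.

\begin{lemma}\label{lem:standard}
Suppose that $A$ is concentrated in non-positive degrees.
\begin{itemize}
\item[(a)] Let $M\in\D^{\le m}$ and let $L$ be a left dg module with $H^p(L)=0$ for $p>n$. Then $M\Lten_AL$ has no cohomology in degrees above $m+n$, and $H^{m+n}(M\Lten_AL)\cong H^m(M)\ten_{H^0(A)}H^n(L)$.
\item[(b)] If $M\in\D^{\le0}$ and $S$ is an $H^0(A)$-module, then $\Hom(M,S)\cong\Hom_{H^0(A)}(H^0(M),S)$.
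\item[(c)] Let $M\in\per(A)$. Then $\RHom_A(M,-)\cong-\Lten_A\RHom_A(M,A)$. For all large $m$ we have $M\in\D^{\le m}$ and $M\ge N$ for every $N\in\D^{\le-m}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a) and (b), replace $M$ by a semi-free resolution concentrated in degrees $\le m$ (respectively $\le 0$), replace $L$ by its truncation $\tau_{\le n}L$, and compute in the top degree. The objects $M$ with the properties in (c) form a thick subcategory containing $A$.
\end{proof}

\subsection{Twist functors}
We need only the definition, which we take from \cite[Section 2.3]{MY}. Let $E$ be a perfect dg $A$-module with finite-dimensional total cohomology. The \emph{dual twist functor} $\tw^-_E$ is the left derived functor of the dg functor
\[
\TW^-_E(M)=\Cone\bigl(M\to\HHom_K(DE,M\ten_ADE)\bigr)[-1],
\]
where the map sends $m$ to $(\xi\mapsto m\ten\xi)$.

\subsection{Derived preprojective algebras}\label{ss:dpa}
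Let $Q$ be a finite acyclic quiver. Form the graded quiver $\tilde Q$ by adding a reverse arrow $\alpha^*$ for each arrow $\alpha$, and a loop $t_i$ at each vertex $i$. The $t_i$ have degree $-1$ and all other arrows have degree $0$. An arrow $x\colon j\to i$ satisfies $x=e_ixe_j$, and we write $s(x)=j$. Put $\bar\alpha=\alpha^*$ and $\overline{\alpha^*}=-\alpha$, and let $\Omega_i$ be the set of arrows of degree $0$ ending at $i$. Up to sign, the $\bar x$ with $x\in\Omega_i$ are the arrows of degree $0$ starting at $i$.

The \emph{derived preprojective algebra} $\Ga$ \cite{K2} is the graded path algebra $K\tilde Q$ with the differential which vanishes in degree $0$ and satisfies
\[
d(t_i)=e_i\sum_\alpha(\alpha\alpha^*-\alpha^*\alpha)e_i=\sum_{x\in\Omega_i}x\bar x.
\]
It lives in non-positive degrees, so $\Ga$ is a silting object of $\per(\Ga)$. We label its summands as $P_i=e_i\Ga$.

The algebra $\Pi=H^0(\Ga)$ is the ordinary preprojective algebra. It is classical that $\Pi$ is finite-dimensional if $Q$ is Dynkin \cite{GP,R}. In that case the ideal $\mathfrak r$ of $\Pi$ generated by the arrows is nilpotent, since $\Pi$ is graded by path length.

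\section{Main results}\label{s:main}

We keep the notation of Section~\ref{ss:dpa}. The quiver $Q$ is assumed to be Dynkin only where this is stated.

\subsection{Twist functors and dg ideals}

We begin with part (1) of Theorem~\ref{thm:main}.

\begin{theorem}\label{main1}
The functor $-\Lten_\Ga I_i$ is an autoequivalence of $\D(\Ga)$ and of $\per(\Ga)$, and it is isomorphic to $\tw^-_{S_i}$ as a triangle functor.
\end{theorem}

Since $Q$ has no loops, $I_i$ is spanned by all paths other than $e_i$. In particular $S_i$ is one-dimensional. Sorting paths by their leftmost or rightmost arrow gives decompositions of graded right and left modules
\begin{align}
I_i&=(1-e_i)\Ga\oplus e_iI_i,& e_iI_i&=t_i\Ga\oplus R_i,& R_i&:=\textstyle\bigoplus_{x\in\Omega_i}x\Ga,\label{eq:right}\\
I_i&=\Ga(1-e_i)\oplus I_ie_i,& I_ie_i&=\Ga t_i\oplus R'_i,& R'_i&:=\textstyle\bigoplus_{x\in\Omega_i}\Ga\bar x.\label{eq:left}
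\end{align}
Here $x\Ga\cong P_{s(x)}$ and $\Ga\bar x\cong\Ga e_{s(x)}$ as dg modules, and $s(x)\ne i$.

\begin{lemma}\label{lem:cone}
\begin{itemize}
\item[(a)] There is a triangle $P_i\xrightarrow{f}R_i\to e_iI_i\to P_i[1]$ with $f(e_i)=\sum_{x\in\Omega_i}x\bar x$.
\item[(b)] The functors $T_i^\pm:=-\ten_\Ga I_i^\pm$ preserve quasi-isomorphisms. On $\D(\Ga)$ we have $T_i^+\cong-\Lten_\Ga I_i$ and $T_i^-\cong\HHom_\Ga(I_i,-)\cong\RHom_\Ga(I_i,-)$, so that $T_i^-$ is right adjoint to $T_i^+$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:right} and the formula $d(t_i\gamma)=d(t_i)\gamma-t_id(\gamma)$, the dg module $e_iI_i$ is the mapping cone of $f$. This proves (a). In the same way $I_ie_i$ is the cone of a map $\Ga e_i\to R_i'$. Hence on each side $I_i$ is $\KK$-projective, and is finitely generated projective as a graded module. The second property makes the canonical map $M\ten_\Ga I_i^-\to\HHom_\Ga(I_i,M)$ bijective for every dg module $M$, and the first then gives (b).
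\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We check the hypotheses of Lemma~\ref{lem:keller}. The equality $\thick(I_i)=\per(\Ga)$ follows from \eqref{eq:right} and Lemma~\ref{lem:cone}(a). The left action $\Ga\to\HHom_\Ga(I_i,I_i)$ is the direct sum of the isomorphism $\Ga(1-e_i)=I_i(1-e_i)\to\HHom_\Ga((1-e_i)\Ga,I_i)$ and a map
\[
\lambda\colon\Ga e_i\to U:=\HHom_\Ga(e_iI_i,I_i).
\]
Let $\ev\colon U\to I_ie_i=\Ga t_i\oplus R_i'$ be evaluation at $t_i$, and let $V$ be its kernel. By \eqref{eq:right}, an element $\varphi\in V$ is given by arbitrary values $\varphi(x)\in I_ie_{s(x)}=\Ga e_{s(x)}$ for $x\in\Omega_i$. For homogeneous $\varphi\in V$ we have
\[
\ev(d\varphi)=\pm\varphi(dt_i)=\pm\sum_{x\in\Omega_i}\varphi(x)\bar x.
\]
Thus $\ev\circ d$ maps $V$ bijectively onto $R'_i$. Clearly $\ev\circ\lambda$ maps $\Ga e_i$ bijectively onto $\Ga t_i$. Therefore $\lambda$ and $d|_V$ are injective and $U=\lambda(\Ga e_i)\oplus V\oplus dV$. The subcomplex $V\oplus dV$ is acyclic, so $\lambda$ is a quasi-isomorphism, and Lemma~\ref{lem:keller} applies.

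Since $S_i$ is one-dimensional, the map in the definition of $\TW^-_{S_i}(M)$ is the projection $M\to M\ten_\Ga(\Ga/I_i)$. So $\tw^-_{S_i}\cong-\Lten_\Ga C$ with $C=\Cone(\Ga\to\Ga/I_i)[-1]$. The inclusion $I_i\to C$ is a quasi-isomorphism of dg bimodules, and it induces the required isomorphism of functors.
\end{proof}

It follows that the adjoint functors $T_i^+$ and $T_i^-$ are mutually quasi-inverse.

\subsection{Silting mutations and dg ideals}

Part (2) of Theorem~\ref{thm:main} is now formal.

\begin{proposition}\label{prop:mutation}
The object $X=I_{i_1}^{\epsilon_1}\ten_\Ga\cdots\ten_\Ga I_{i_k}^{\epsilon_k}$ is silting. It is isomorphic to $\mu_{i_1}^{\epsilon_1}\circ\cdots\circ\mu_{i_k}^{\epsilon_k}(\Ga)$, with $e_jX$ as the summand labelled $j$.
\end{proposition}
\begin{proof}
The object $X$ is silting because it is the image of $\Ga$ under an autoequivalence of $\per(\Ga)$. For $j\ne i$ we have $T_i^+P_j=e_jI_i=P_j$. Hence $T_i^+$ and $T_i^-$ fix $Y=(1-e_i)\Ga$ and $R_i\in\add(Y)$ up to isomorphism. Lemma~\ref{lem:cone}(a) and its image under $T_i^-$ therefore give triangles
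\[
P_i\to R_i\to T_i^+P_i\to P_i[1],\qquad T_i^-P_i\to R_i\to P_i\to T_i^-P_i[1].
\]
As $I_i^\pm\cong T_i^\pm P_i\oplus Y$ is silting, $\Hom(T_i^+P_i,Y[1])=0=\Hom(Y,T_i^-P_i[1])$. So $P_i\to R_i$ and $R_i\to P_i$ are approximations, and $I_i^\pm\cong\mu_i^\pm(\Ga)$. (For Dynkin $Q$ the category $\add(\Ga)$ is Krull--Schmidt and these approximations are minimal, since no $P_j\cong T_i^\pm P_j$ with $j\neq i$ is a summand of $T_i^\pm P_i$.)

Now write $X=I_{i_1}^{\epsilon_1}\ten_\Ga X'$. The autoequivalence $-\ten_\Ga X'$ sends $P_j$ to $e_jX'$ and preserves triangles and approximations. Applied to $I_{i_1}^{\epsilon_1}\cong\mu_{i_1}^{\epsilon_1}(\Ga)$, it yields $X\cong\mu_{i_1}^{\epsilon_1}(X')$. We conclude by induction on $k$.
\end{proof}

\subsection{Products of dg ideals and braid relations}\label{ss:products}

The \emph{braid group} $B_Q$ has one generator $a_i$ for each vertex. For $i\neq j$ the relations are $a_ia_j=a_ja_i$ if no edge of $Q$ joins $i$ and $j$, and $a_ia_ja_i=a_ja_ia_j$ if exactly one edge does. Let $B_Q^+$ be the submonoid generated by the $a_i$, and let $\ell\colon B_Q\to\mathbb Z$ be the homomorphism with $\ell(a_i)=1$. Reading words backwards defines an anti-automorphism of $B_Q$ which preserves $B_Q^+$. We call it \emph{reversal}.

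\begin{remark}
No relation is imposed at a multiple edge. The presentation displayed in \cite{MY} must be read in this way, in agreement with \cite[Lemma 3.9]{MY}. Indeed, for the Kronecker quiver Lemma~\ref{lem:cone}(a) shows that $I_1\ten_\Ga I_2\ten_\Ga I_1$ and $I_2\ten_\Ga I_1\ten_\Ga I_2$ have the distinct Grothendieck classes $7[P_2]-5[P_1]$ and $7[P_1]-5[P_2]$.
\end{remark}

The next result gives the first assertions of Theorem~\ref{thm:main}(3) and (4).

\begin{proposition}\label{prop:action}
The rule $M\cdot a_i^{\pm1}=M\ten_\Ga I_i^\pm$ defines a right action of $B_Q$ on $\D(\Ga)$, and hence, by reversal, a left action in which $a_i$ acts as $\tw^-_{S_i}$. In particular, the silting object $I_a=\Ga\cdot a$ depends up to isomorphism only on $a\in B_Q$.
\end{proposition}

For a word $w=i_1\cdots i_k$ in the vertices, let $I(w)=I_{i_1}\cdots I_{i_k}$ be the product of ideals, with $I(\emptyset)=\Ga$. The \emph{vertex word} of a path $p=x_1\cdots x_l$ of $\tilde Q$, where $x_m\in e_{v_{m-1}}\Ga e_{v_m}$, is $v(p)=v_0v_1\cdots v_l$. For example, $v(e_i)=i$ and $v(t_i)=ii$. Write $v\preceq w$ if $v$ is a subsequence of $w$, not necessarily a consecutive one.

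\begin{lemma}\label{lem:subword}
Multiplication $I_{i_1}\ten_\Ga\cdots\ten_\Ga I_{i_k}\to I(w)$ is an isomorphism of dg bimodules, and $I(w)$ is spanned by the paths $p$ with $v(p)\not\preceq w$.
\end{lemma}
\begin{proof}
We use induction, the case of the empty word being clear. Let $w=iw'$. Since $I_i$ is projective as a graded right module, $I_i\ten_\Ga I(w')\to I_i\ten_\Ga\Ga=I_i$ is injective, and its image is $I(w)$. This proves the first claim.

The ideal $I(w)$ is spanned by the paths which factor as $qq'$ with $q\ne e_i$ and $q'\in I(w')$. Let $p$ be a path with $v(p)=v_0\cdots v_l$. If $v_0\ne i$, then $p\in I(w)$ if and only if $p\in I(w')$, that is, $v(p)\not\preceq w'$. If $v_0=i$, then $p\in I(w)$ if and only if $p=xp'$ for an arrow $x$ and a path $p'\in I(w')$, that is, $v_1\cdots v_l\not\preceq w'$. In both cases the condition says that $v(p)\not\preceq iw'$.
\end{proof}

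\begin{lemma}\label{lem:rank-two}
Let $i\ne j$ be vertices.
\begin{itemize}
\item[(a)] If no edge joins $i$ and $j$, then $I(ij)=I(ji)$ and $S_j\ten_\Ga I_i\cong S_j$.
\item[(b)] If exactly one edge joins $i$ and $j$, then the dg bimodules $I(iji)$ and $I(jij)$ are quasi-isomorphic. Moreover, $S_j\ten_\Ga I_i$ is an extension of $S_j$ by $S_i$, and $S_i\ten_\Ga I_j\ten_\Ga I_i\cong S_j$ in $\D(\Ga)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:subword} and the isomorphism $S_k\ten_\Ga I(w)\cong I(w)/I(kw)$.

(a) Both $I(ij)$ and $I(ji)$ omit just the paths $e_i$ and $e_j$, and $I(i)/I(ji)=Ke_j$.

(b) Let $x\in e_i\Ga e_j$ and $y\in e_j\Ga e_i$ be the two arrows. The omitted paths are
\[
I(ji)\colon\ e_i,e_j,y;\qquad I(iji)\colon\ e_i,e_j,x,y,t_i,xy;\qquad I(jij)\colon\ e_i,e_j,x,y,t_j,yx.
\]
So the dg ideal $J=I(iji)+I(jij)$ omits just $e_i,e_j,x,y$. The complex $J/I(iji)$ has basis $t_i,xy$ with $d(t_i)=\pm xy$, so it is acyclic. The same holds for $J/I(jij)$. Hence the inclusions $I(iji)\subset J\supset I(jij)$ are quasi-isomorphisms. It also follows that $I(ji)/I(iji)$ is quasi-isomorphic to $I(ji)/J=Kx$, which is $S_j$ as a right module. Finally, $I(i)/I(ji)$ has basis $e_j,y$, and its submodule $Ky\cong S_i$ has quotient $S_j$.
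\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:action}]
The functors $T_i^+$ and $T_i^-$ are mutually quasi-inverse. By Lemmas~\ref{lem:cone}(b) and~\ref{lem:subword}, $T_{i_k}^+\circ\cdots\circ T_{i_1}^+\cong-\Lten_\Ga I(i_1\cdots i_k)$. So the $T_i^+$ satisfy the braid relations by Lemma~\ref{lem:rank-two}.
\end{proof}

By Lemma~\ref{lem:standard}(a), and because $a$ acts by an equivalence, we have
\begin{align}
&\D^{\le m}\cdot b\subseteq\D^{\le m}&&\text{for }b\in B_Q^+,\label{eq:positive}\\
&I_a\ge M\iff M\cdot a^{-1}\in\D^{\le0}&&\text{for }a\in B_Q.\label{eq:order}
\end{align}
In the Dynkin case, a high power of a Coxeter element even lowers degrees. Compare \cite{AIRT} for the corresponding ideals of $\Pi$.

\begin{lemma}\label{lem:delta}
If $Q$ is Dynkin, there is $\delta\in B_Q^+$ such that $\D^{\le m}\cdot\delta\subseteq\D^{\le m-1}$ for all $m$.
\end{lemma}
\begin{proof}
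Give the arrows of $Q$ weight $0$, and the arrows $\alpha^*$ and $t_i$ weight $1$. The differential preserves the weight. Number the vertices $1,\ldots,r$ so that each arrow of $Q$ has an increasing vertex word. Then $v(p)\preceq12\cdots r$ if and only if $p$ has weight $0$. By Lemma~\ref{lem:subword}, $I(12\cdots r)$ is the part $\Ga_{\ge1}$ of weight at least $1$. So $\delta=(a_1\cdots a_r)^h$ satisfies $I_\delta\cong(\Ga_{\ge1})^h=\Ga_{\ge h}$ and $H^0(I_\delta)\cong\Pi_{\ge h}$. This vanishes for large $h$, as $\Pi$ is finite-dimensional. Now apply Lemma~\ref{lem:standard}(a) with $L=I_\delta$ and $n=-1$.
\end{proof}

\subsection{Silting objects and braid groups}

From now on $Q$ is Dynkin, and $\delta$ is as in Lemma~\ref{lem:delta}. We prove the rest of Theorem~\ref{thm:main}(3) in the following sharper form.

\begin{theorem}\label{main2}
\begin{itemize}
\item[(1)] For $a,b\in B_Q$, we have $I_a\ge I_b$ if and only if $ba^{-1}\in B_Q^+$.
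\item[(2)] The map $B_Q\to\silt\per(\Ga)$, $a\mapsto I_a$, is bijective.
\end{itemize}
\end{theorem}

We first determine when an inverse generator keeps an object in $\D^{\le0}$.

\begin{lemma}\label{lem:descent}
Let $M\in\D^{\le0}$. Then $M\cdot a_i^{-1}\in\D^{\le0}$ if and only if $\Hom(M,S_i)=0$.
\end{lemma}
\begin{proof}
For $p>0$ we have $H^p(M\cdot a_i^{-1})\cong\Hom(I_i,M[p])=\Hom(e_iI_i,M[p])$. By the triangle of Lemma~\ref{lem:cone}(a), this is zero for $p\ge2$, and for $p=1$ it is the cokernel of $\Hom(f,M)$, namely
\[
H^0(M)e_i\Big/\sum_{x\in\Omega_i}H^0(M)\bar x.
\]
The dual of this space is $\Hom_\Pi(H^0(M),S_i)$, which is $\Hom(M,S_i)$ by Lemma~\ref{lem:standard}(b).
\end{proof}

The following is the main step. Its induction should be compared with \cite[Section 4]{NV}.

\begin{proposition}\label{prop:key}
If $b\in B_Q^+$ and $\Hom(I_b,S_j)=0$, then $b\in B_Q^+a_j$.
\end{proposition}
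\begin{proof}
We use induction on $\ell(b)$, for all $j$ at once. Since $\Hom(\Ga,S_j)\ne0$, we have $b=b_1a_i$ for some $b_1\in B_Q^+$ and some vertex $i$. We may assume that $i\ne j$. Both $I_b$ and $I_b\cdot a_i^{-1}\cong I_{b_1}$ lie in $\D^{\le0}$, so $\Hom(I_b,S_i)=0$ by Lemma~\ref{lem:descent}. As $Q$ has no multiple edges, Lemma~\ref{lem:rank-two} shows that $S_j\cdot a_i$ is either $S_j$ or an extension of $S_j$ by $S_i$. Hence
\[
\Hom(I_{b_1},S_j)\cong\Hom(I_b,S_j\cdot a_i)=0,
\]
and by induction $b_1=b_2a_j$ with $b_2\in B_Q^+$. If no edge joins $i$ and $j$, then $b=b_2a_ia_j$ and we are done. Otherwise Lemma~\ref{lem:rank-two}(b) gives
\[
\Hom(I_{b_2},S_i)\cong\Hom(I_b,S_i\cdot a_ja_i)\cong\Hom(I_b,S_j)=0.
\]
By induction $b_2=b_3a_i$ with $b_3\in B_Q^+$, and so $b=b_3a_ia_ja_i=b_3a_ja_ia_j$.
\end{proof}

The proposition also yields a classical fact, which is usually derived from the Garside element.

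\begin{lemma}\label{lem:fractions}
Every element of $B_Q$ has the form $bc^{-1}$ with $b,c\in B_Q^+$.
\end{lemma}
\begin{proof}
Let $b\in B_Q^+$. Then $I_{\delta b}\in\D^{\le-1}$ by Lemma~\ref{lem:delta} and \eqref{eq:positive}, so $\Hom(I_{\delta b},S_j)=0$ for every $j$. By Proposition~\ref{prop:key}, $ba_j^{-1}\in\delta^{-1}B_Q^+$. Thus $\bigcup_{n\ge0}\delta^{-n}B_Q^+$ is stable under right multiplication by every $a_j^{\pm1}$, and so it equals $B_Q$. Now apply reversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(1)]
By \eqref{eq:order} we must show, for $u\in B_Q$, that $I_u\in\D^{\le0}$ if and only if $u\in B_Q^+$. One direction is \eqref{eq:positive}. Suppose that $I_u\in\D^{\le0}$. By Lemma~\ref{lem:fractions} there is $c\in B_Q^+$ with $uc\in B_Q^+$; take one with $\ell(c)$ minimal. Suppose that $c=c'a_j$ with $c'\in B_Q^+$. Then $I_{uc}\cdot a_j^{-1}\cong I_u\cdot c'$ lies in $\D^{\le0}$ by \eqref{eq:positive}, so $\Hom(I_{uc},S_j)=0$ by Lemma~\ref{lem:descent}. Proposition~\ref{prop:key} gives $uc'\in B_Q^+$, contrary to minimality. Hence $c=1$.
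\end{proof}

For surjectivity we need a way to recognise $\Ga$. In view of Lemma~\ref{lem:descent}, the next statement amounts to a special case of \cite[Proposition 2.36]{AI}. We prove it directly.

\begin{lemma}\label{lem:recognise}
Let $N\in\D^{\le0}$ be a silting object of $\per(\Ga)$ such that $\Hom(N,S_i)\ne0$ for all $i$. Then $N$ is equivalent to $\Ga$.
\end{lemma}
\begin{proof}
Since $\Ga\ge N$, it suffices to show that $N\ge\Ga$. If this fails, then by Lemma~\ref{lem:standard}(c) there is a largest $n>0$ for which the left $\Pi$-module $L=\Hom(N,\Ga[n])$ is non-zero. Lemma~\ref{lem:standard}(c) and (a) give
\[
0=\Hom(N,N[n])\cong H^n\bigl(N\Lten_\Ga\RHom_\Ga(N,\Ga)\bigr)\cong H^0(N)\ten_\Pi L.
\]
Each $S_i$ is a quotient of $H^0(N)$ by Lemma~\ref{lem:standard}(b). Therefore $L/\mathfrak rL=\bigoplus_iS_i\ten_\Pi L=0$. As $\mathfrak r$ is nilpotent, $L=0$, a contradiction.
\end{proof}

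\begin{proof}[Proof of Theorem~\ref{main2}(2)]
If $I_a$ and $I_b$ are equivalent, then $ba^{-1}$ and its inverse lie in $B_Q^+$ by (1). So $ba^{-1}$ is a positive braid of length $0$, and $a=b$.

Now let $M$ be a silting object, and consider the set $\Sigma=\{a\in B_Q\mid I_a\ge M\}$. Choose $m\geq0$ as in Lemma~\ref{lem:standard}(c). By Lemma~\ref{lem:delta} we have $M\cdot\delta^m\in\D^{\le0}$ and $I_{\delta^m}\in\D^{\le-m}$, so that
\[
I_{\delta^{-m}}\ge M\ge I_{\delta^m}.
\]
Thus $\Sigma$ is non-empty. Every $a\in\Sigma$ satisfies $I_a\ge I_{\delta^m}$, and hence $\ell(a)\le\ell(\delta^m)$ by (1). Take $a\in\Sigma$ with $\ell(a)$ maximal. The silting object $N=M\cdot a^{-1}$ lies in $\D^{\le0}$ by \eqref{eq:order}. For every $i$ we have $a_ia\notin\Sigma$, that is, $N\cdot a_i^{-1}\notin\D^{\le0}$. So $\Hom(N,S_i)\ne0$ by Lemma~\ref{lem:descent}. By Lemma~\ref{lem:recognise}, $N$ is equivalent to $\Ga$, and therefore $M\cong N\cdot a$ is equivalent to $I_a$.
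\end{proof}

The following consequence completes the proof of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:faithful}
For Dynkin $Q$, the action of $B_Q$ on $\D(\Ga)$ is faithful.
\end{corollary}
\begin{proof}
It suffices to treat the right action. If $a$ acts as the identity, then $I_a\cong\Ga$, so $a=1$ by Theorem~\ref{main2}(2).
\end{proof}

\end{document}
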